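\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.41cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\bbR{\mathbb{R}}
\def\bbC{\mathbb{C}}
\def\bbM{\mathbb{M}}
\def\Loc{\mathbf{Loc}}
\def\AAA{\mathfrak{A}}
\def\HH{\mathcal{H}}
\def\dS{\mathrm{dS}}
\def\tr{\operatorname{tr}}
\def\inn{\mathrm{in}}
\def\out{\mathrm{out}}
\def\loc{\mathrm{loc}}
\def\eps{\varepsilon}
\def\sk{\vspace{2mm}}

\title{Invariant states, de Sitter horizons and the absence\\ of a preferred vacuum in quantum field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

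\begin{document}
\maketitle

\begin{abstract}
\noindent
To apply the GNS construction to a locally covariant quantum field theory, one has to choose a state on every spacetime. We give a model-independent proof that physical states cannot be chosen covariantly, even if the choice depends non-locally on the geometry. On every manifold $\bbR\times\Sigma$ of dimension $m\geq 3$ we construct a globally hyperbolic metric that is invariant under time translations and ultrastatic outside a spatially compact tube. Consider any $C^\ast$-algebraic theory that satisfies the time-slice axiom and has a non-trivial de Sitter vacuum with the Reeh-Schlieder property. Then no state on this spacetime that is locally normal to that vacuum is invariant. In fact, the expectation value of one local observable has different limits in the far past and the far future, and these limits are the same for all such states. We also show that natural states, which depend locally on the geometry, carry no entanglement between separated double cones in Minkowski spacetime, and that the spectrum condition forces their local observables to commute. A theory with a pure natural state shows that the Reeh-Schlieder hypothesis cannot be omitted.
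\end{abstract}

\paragraph*{Keywords:} algebraic quantum field theory, local covariance, $\ast$-algebras, natural states, GNS construction, de Sitter spacetime

\paragraph*{MSC 2020:} 81T05, 81T20, 46L30, 53C50

\tableofcontents


\section{Introduction and summary}
A $\ast$-algebra of observables acquires a probabilistic interpretation through a state and its GNS representation. A locally covariant quantum field theory \cite{BFV} assigns such an algebra, functorially, to every globally hyperbolic spacetime. Benini, Schenkel and Woike \cite{BSW} identified these theories with the $\ast$-algebras over a colored $\ast$-operad and extended the GNS construction to them. The input of their construction is a {\em natural state}, i.e.\ a family of states that is compatible with all spacetime embeddings. For a theory on the subregions of one spacetime, such a family is just a state on the global algebra. For a theory on all spacetimes, naturality is a severe condition. This leads to a basic question: Is there {\em any} covariant rule that selects a physical state on each spacetime, and so takes over the role of the Minkowski vacuum?
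\sk

The answer is generally expected to be negative, and two kinds of results support this. The first kind concerns natural states. Their absence for the Klein-Gordon field was discussed in \cite{HW,BFV}. A model-independent theorem is due to Fewster and Verch \cite[Section 6]{FV}. It says that a dynamically local theory obeying extended locality is trivial if it has a natural state which, on some spacetime with non-compact Cauchy surfaces, has a faithful GNS representation with the Reeh-Schlieder property. See \cite{Fewster} for a review. These arguments use in an essential way that the state in a region is determined by the geometry of that region. They say nothing about prescriptions that use the global geometry, as ground states, in-vacua and the proposal of \cite{AAS} all do. The least one can ask of a global prescription is that it respects {\em isomorphisms} of spacetimes, so that each selected state is invariant under isometries. The second kind of result obstructs this for free fields. Allen \cite{Allen} showed that the massless minimally coupled scalar field has no de Sitter invariant Fock vacuum. Kay and Wald \cite{KW}, see also \cite{KL}, excluded invariant Hadamard states for linear scalar fields on the Kerr and Schwarzschild-de Sitter spacetimes. These proofs rely on the linear field equation. We are not aware of a result that rules out non-local prescriptions for general, possibly interacting, theories.
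\sk

This paper provides such a result. We construct spacetimes $M_c$, depending on a real parameter $c\neq 0$, that are invariant under time translations. They may be chosen to agree with Minkowski spacetime outside a spatially compact tube, or to have any other Cauchy surface. They do not depend on the theory. Our main result, Theorem \ref{theo:main}, applies to every $C^\ast$-algebraic theory that satisfies the time-slice axiom and has a non-trivial de Sitter vacuum with the Reeh-Schlieder property. It shows that no state on $M_c$ which is locally normal to this vacuum is invariant. Each such state even moves to the maximal norm distance from itself as time goes on. Local normality is the usual requirement on physical states, and we need it only in those parts of $M_c$ that are isometric to parts of de Sitter spacetime. We use no field equation, no Hadamard condition, no additivity and no dynamical locality. It follows that these theories have no covariant choice of physical states, local or not (cf.\ Corollary \ref{cor:nopreferred}).
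\sk

The mechanism is as follows. The spacetime $M_c$ contains an expanding and a contracting de Sitter region, which are joined along two channels. The expanding region forces every locally normal state to approach the de Sitter vacuum at late times. The contracting region does the same at early times. An invariant state must therefore agree with the vacuum at both ends of the channels. We shift one channel against the other by a boost of rapidity $c$. The correlations of the vacuum would then be insensitive to a relative boost, and the Reeh-Schlieder property makes this impossible.

Several ingredients have precursors. The conflict between two horizons is the idea behind the Schwarzschild-de Sitter theorem of \cite{KW}. Relaxation to the de Sitter vacuum is known as the quantum no-hair property \cite{Hollands,MM}, and the mixing of boosts is used in the algebraic analysis of \cite{BB}. Stationary flows with a pair of horizons appear in \cite{CJ}. Transporting observables through an interpolating metric goes back to \cite{FNW}, and the use of the Reeh-Schlieder property to pass from invariance to triviality follows \cite{FV}. The parameter $c$ is reminiscent of the Mather invariant in one-dimensional dynamics. The new step is to combine two horizons with a relative shift, which produces a contradiction without any knowledge of the dynamics in between.
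\sk

The paper is organized in the following way. Section \ref{sec:states} fixes our notions of theories and states and proves a relaxation lemma on de Sitter spacetime. In Section \ref{sec:geometry} we construct the spacetimes $M_c$ and analyze their causal structure. Section \ref{sec:main} contains the main theorem and its consequences. In Section \ref{sec:natural} we return to the natural states of \cite{BSW}, for which we can treat arbitrary $\ast$-algebras, including the degree $0$ homology of homotopy quantum field theories. Theorem \ref{theo:natural} shows that their correlations in Minkowski spacetime do not depend on distance, and it yields a no-go theorem from the spectrum condition alone. Section \ref{sec:examples} verifies our hypotheses for the massive Klein-Gordon field. It also exhibits a theory with a pure natural state that satisfies all of them except for the Reeh-Schlieder property.

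\paragraph*{Notations:} Spacetimes have dimension $m\geq 3$, except in Remark \ref{rem:m2}, and signature $(-+\cdots+)$. All $\ast$-algebras are unital, associative and complex, with $(AB)^\ast=B^\ast A^\ast$. We write $I^-(p)$ for the chronological past of a point $p$ and $d\theta^2$ for the round metric on $S^{m-2}$. For elementary causality theory we refer to \cite{ONeill}.


\section{\label{sec:states}States on locally covariant theories}

\subsection{Basic definitions}
Let $\Loc$ be the category of connected, oriented and time-oriented globally hyperbolic Lorentzian $m$-manifolds. Its morphisms are the isometric embeddings with open and causally convex image that preserve both orientations. Our results also apply if one admits disconnected spacetimes, simply by restriction. A morphism is called {\em Cauchy} if its image contains a Cauchy surface of the target. A {\em region} in $M\in\Loc$ is a non-empty, connected, causally convex open subset. It is again an object of $\Loc$.

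We call a subset a {\em past set} if past-directed causal curves cannot leave it, and similarly for {\em future sets}. The complement of a past set is a future set, and the intersection of a past set with a future set is causally convex.

\begin{lem}\label{lem:Cauchy}
Let $U\subseteq N\in\Loc$ be a causally convex open subset that meets every inextendible timelike curve of $N$. Then $U$ is a region and $U\to N$ is Cauchy.
\end{lem}
\begin{proof}
The subset $U$ is globally hyperbolic, so it has a Cauchy surface $S$. An inextendible timelike curve of $N$ meets $U$ in a single segment, which is inextendible in $U$ and hence meets $S$ exactly once. So $S$ is a Cauchy surface of $N$. In particular, $S$ and $U$ are connected.
\end{proof}

\begin{defi}
A {\em theory} is a functor $\AAA$ from $\Loc$ to the category of $\ast$-algebras that satisfies the following axioms:
\begin{itemize}
\item[(1)] {\em Einstein causality:} If two morphisms $f_1$ and $f_2$ to $M$ have causally disjoint images, then the images of $\AAA(f_1)$ and $\AAA(f_2)$ commute in $\AAA(M)$.
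\item[(2)] {\em Time-slice axiom:} $\AAA(f)$ is an isomorphism for every Cauchy morphism $f$.
\end{itemize}
A {\em $C^\ast$-theory} is a theory for which every $\AAA(M)$ is a $C^\ast$-algebra.
\end{defi}

By \cite[Section 7]{BSW}, functors satisfying (1) are the same as $\ast$-algebras in complex vector spaces over the colored $\ast$-operad $\mathcal{O}_{(\Loc,\perp)}$. We do not assume that the maps $\AAA(f)$ are injective. For a region $U\subseteq M$, we denote the image of $\AAA(U)\to\AAA(M)$ by $\AAA_M(U)$.

\begin{defi}
A {\em state} on a $\ast$-algebra is a linear functional $\omega$ with $\omega(1)=1$ and $\omega(A^\ast A)\geq 0$ for all $A$. Consider a family of states $\omega_M$ on $\AAA(M)$, for $M\in\Loc$. It is called
\begin{itemize}
\item[(a)] a {\em natural state} if $\omega_N\circ\AAA(f)=\omega_M$ for all morphisms $f:M\to N$;
\item[(b)] a {\em covariant choice of states} if $\omega_N\circ\AAA(f)=\omega_M$ for all isomorphisms $f:M\to N$.
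\end{itemize}
\end{defi}

Item (a) is the concept of state in \cite{BSW}, supplemented by positivity. Item (b) is much weaker. It asks neither for locality nor for continuity in the metric, but it does imply that each $\omega_M$ is invariant under the automorphisms of $M$.

\subsection{De Sitter vacua}
We realize de Sitter spacetime of radius $1$ as
\begin{equation}
\dS \,=\, \big\{(u,v,x)\in\bbR\times\bbR\times\bbR^{m-1}\,:\, |x|^2=1+uv\big\}\quad,
\end{equation}
with the metric induced by $-du\,dv+|dx|^2$. The time-orientation is such that $u$ and $v$ are non-decreasing along future-directed causal curves. The group $G=SO_0(1,m)$ acts by automorphisms. It contains the boosts
\begin{equation}
\lambda_t(u,v,x) \,=\, (e^t u,\,e^{-t}v,\,x)
\end{equation}
and the rotations $SO(m-1)$ of $x$, which commute with the boosts. Any other radius can be treated by rescaling all our metrics.

\begin{defi}\label{def:vacuum}
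A {\em de Sitter vacuum} of a theory $\AAA$ is a $G$-invariant state $\omega$ on $\AAA(\dS)$ whose GNS triple $(\HH,\pi,\Omega)$ has the following properties:
\begin{itemize}
\item[(V1)] The unitary representation $V(g)\,\pi(A)\Omega := \pi(\AAA(g)A)\Omega$ of $G$ is strongly continuous, and its invariant vectors are the multiples of $\Omega$.
\item[(V2)] {\em Reeh-Schlieder property:} $\pi(\AAA_{\dS}(U))\Omega$ is dense in $\HH$, for every region $U\subseteq\dS$.
\end{itemize}
We call $\omega$ {\em trivial} if $\HH=\bbC\,\Omega$, i.e.\ if $\omega$ is a character.
\end{defi}

Property (V2) is a standard feature of de Sitter vacua. It is derived in \cite{BB} from weak additivity and the KMS condition for geodesic observers, and in \cite{BEM} from analyticity.

The theorem of Howe and Moore \cite{HM} concerns a strongly continuous unitary representation, without non-zero invariant vectors, of a connected non-compact simple Lie group with finite center. It states that all matrix coefficients vanish at infinity. Applied to $\Omega^\perp$, it gives
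\begin{equation}\label{eqn:mixing}
V(\lambda_t)~\longrightarrow~|\Omega\rangle\langle\Omega| \qquad\text{weakly, as } |t|\to\infty\quad.
\end{equation}

\begin{lem}\label{lem:dSrelax}
Let $\omega$ be a de Sitter vacuum of a $C^\ast$-theory $\AAA$. Let $N\subseteq\dS$ be a region that is causally disjoint from some region $U$ and satisfies $\lambda_t(N)\subseteq N$ for all $t\geq 0$. Then
\begin{equation}
\lim_{t\to+\infty}\tr\big(\varrho\,\pi(\AAA(\lambda_t)A)\big) \,=\, \omega(A)\quad,
\end{equation}
for all $A\in\AAA_{\dS}(N)$ and all density matrices $\varrho$ on $\HH$. The same holds with $t\leq 0$ and $t\to-\infty$.
\end{lem}
\begin{proof}
For $t\geq 0$, the element $\AAA(\lambda_t)A$ commutes with $\AAA_{\dS}(U)$. Given $B,B'\in\AAA_{\dS}(U)$, we therefore obtain from \eqref{eqn:mixing} that
\begin{equation}
\big\langle \pi(B')\Omega,\,\pi(\AAA(\lambda_t)A)\,\pi(B)\Omega\big\rangle
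\,=\, \big\langle \pi(B^\ast B')\Omega,\,V(\lambda_t)\,\pi(A)\Omega\big\rangle
~\longrightarrow~ \big\langle\pi(B')\Omega,\pi(B)\Omega\big\rangle\,\omega(A)\quad.
\end{equation}
The vectors $\pi(B)\Omega$ are dense by (V2), and the operators $\pi(\AAA(\lambda_t)A)$ are uniformly bounded. Hence they converge to $\omega(A)\,1$ weakly, and thus also $\sigma$-weakly. The case $t\to-\infty$ is identical.
\end{proof}

\begin{defi}\label{def:normal}
Let $\omega$ be a de Sitter vacuum of a $C^\ast$-theory $\AAA$. A state $\psi$ on $\AAA(M)$ is {\em locally normal to $\omega$} if the following holds. For all morphisms $f:N\to M$ and $j:N\to\dS$ and every relatively compact region $U\subseteq N$, there exists a density matrix $\varrho$ on $\HH$ such that
\begin{equation}
\psi\big(\AAA(f)A\big) \,=\, \tr\big(\varrho\,\pi(\AAA(j)A)\big)\quad,\qquad\text{for all } A\in\AAA_N(U)\quad.
\end{equation}
\end{defi}

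\begin{rem}
The usual axioms for physical states ask that they are stable under pullback along morphisms and that any two of them are locally quasi-equivalent \cite{BFV}. If $\omega$ is physical in this sense, then every physical state on every spacetime is locally normal to $\omega$. Definition \ref{def:normal} retains only a small part of these axioms. It imposes nothing at infinity, and nothing in places where $M$ is not locally isometric to $\dS$.
\end{rem}


\section{\label{sec:geometry}Spacetimes with two de Sitter horizons}

\subsection{Expanding and contracting regions}
On the subset $\{u>0\}\subset\dS$ we use the coordinates $(t,x)$ with $t=\log u$. On $\{v<0\}\subset\dS$ we use $(t,x)$ with $t=-\log(-v)$. The metric reads as
\begin{equation}
-dt^2+|dx-x\,dt|^2 \quad\text{on }\{u>0\}\quad,\qquad -dt^2+|dx+x\,dt|^2\quad\text{on }\{v<0\}\quad.
\end{equation}
In both charts $dt$ is timelike, $t$ increases towards the future and the boosts act by translations of $t$. The parts $|x|>1$, which lie beyond the horizon, are parametrized by
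\begin{equation}
w_\pm(\tau,s,\theta) \,=\, \big(\pm e^{s}\sinh\tau,\ \pm e^{-s}\sinh\tau,\ \cosh\tau\;\theta\big)\quad,\qquad \tau>0,\ s\in\bbR,\ \theta\in S^{m-2}\quad.
\end{equation}
Here $w_+$ belongs to the first chart and $w_-$ to the second. In these coordinates $t=s\pm\log\sinh\tau$, the boosts translate $s$, and the metric is
\begin{equation}\label{eqn:wedge}
-d\tau^2+\sinh^2\!\tau\;ds^2+\cosh^2\!\tau\;d\theta^2\quad.
\end{equation}
The coordinate $\tau$ increases towards the future for $w_+$ and towards the past for $w_-$. The maps $w_+$ and $w_-$ induce the same orientation, because they differ by $(u,v,x)\mapsto(-u,-v,x)$, which has determinant $1$. We fix $\eps=\tfrac{1}{10}$ and set
\begin{equation}
P_\inn \,:=\, \{u>0,\ |x|<\cosh 2\eps\}\quad,\qquad P_\out \,:=\, \{v<0,\ |x|<\cosh 2\eps\}\quad.
\end{equation}

\subsection{Gluing}
We make the following choices once and for all:
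\begin{itemize}
\item Smooth functions $a>0$ and $b\geq 1$ on $(0,5\eps)$, such that $(a,b)=(\sinh\tau,\cosh\tau)$ for $\tau\leq 2\eps$ and $(a,b)=(\sinh(5\eps-\tau),\cosh(5\eps-\tau))$ for $\tau\geq 3\eps$.
\item A smooth function $\rho:(0,5\eps)\to[0,1]$ that equals $0$ near $(0,2\eps]$ and $1$ near $[3\eps,5\eps)$.
\item Antipodal points $e_1,e_2\in S^{m-2}$, the closed caps $D_1,D_2$ of radius $1$ around them, and a smooth function $\chi:S^{m-2}\to[0,1]$ that equals $0$ on $D_1$ and $1$ on $D_2$.
\item A reflection $R\in O(m-1)$.
\end{itemize}
For $c\in\bbR$, we equip the cylinder $C=(0,5\eps)\times\bbR\times S^{m-2}$ with the metric
\begin{equation}\label{eqn:gc}
g_c \,=\, -d\tau^2+a(\tau)^2\,\big(ds+c\,\rho(\tau)\,d\chi\big)^2+b(\tau)^2\,d\theta^2\quad,
\end{equation}
and we let $\tau$ increase towards the future. We attach disjoint copies of $P_\inn$ and $P_\out$ to $C$ by the identifications
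\begin{equation}\label{eqn:glue}
\begin{aligned}
(\tau,s,\theta) &\,\sim\, w_+(\tau,s,\theta)\in P_\inn &&\text{for }\tau<2\eps\quad,\\
(\tau,s,\theta) &\,\sim\, w_-\big(5\eps-\tau,\ s+c\,\chi(\theta),\ R\,\theta\big)\in P_\out &&\text{for }\tau>3\eps\quad.
\end{aligned}
\end{equation}
By \eqref{eqn:wedge}, these are isometries that preserve the time-orientation. We orient $C$ by the first one. The second one then preserves the orientation too, since $R$ compensates for the reversal of $\tau$. Translations of $s$ and boosts combine to an isometric flow $\phi_t$ on the glued space.

\begin{lem}\label{lem:time}
The glued space carries a smooth function $T$ with timelike differential, increasing towards the future, such that $T\circ\phi_t=T+t$. On $P_\inn$ and on $P_\out$ it equals the coordinate $t$ up to a constant.
\end{lem}
\begin{proof}
Choose a smooth function $\gamma$ on $(0,5\eps)$ such that $\gamma=\log\sinh\tau$ for $\tau\leq 2\eps$, such that $\gamma'=\coth(5\eps-\tau)$ for $\tau\geq 3\eps$, and such that $\gamma'>1/a+|c\,\rho'|$ everywhere. This is possible because $\coth>1/\sinh$ and $\rho'$ has compact support in $(2\eps,3\eps)$. On $C$ we set $T=s+c\,\rho(\tau)\chi(\theta)+\gamma(\tau)$. By \eqref{eqn:glue}, this agrees with $t$ for $\tau<2\eps$, and with $t$ plus a constant for $\tau>3\eps$. So $T$ extends over $P_\inn$ and $P_\out$. On $C$ we have
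\begin{equation}
dT \,=\, (ds+c\,\rho\,d\chi)+(\gamma'+c\,\rho'\chi)\,d\tau\quad,\qquad \gamma'+c\,\rho'\chi\,>\,1/a\quad.
\end{equation}
Hence $dT$ is timelike and lies in the same cone as $d\tau$.
\end{proof}

The function $T$ and the flow identify the glued space with $\bbR\times S$. The orbit space $S$ consists of two balls attached to the ends of $(0,5\eps)\times S^{m-2}$ by orthogonal maps, so it is the standard sphere $S^{m-1}$. We extend $\tau$ continuously to $S$ by the value $0$ on the part $|x|\leq 1$ of $P_\inn$ and by the value $5\eps$ on the part $|x|\leq 1$ of $P_\out$. Then $P_\inn=\{\tau<2\eps\}$ and $P_\out=\{\tau>3\eps\}$. Only the geometry over the compact set
\begin{equation}
K \,:=\, \{\tau\leq 2\eps\}\,\cup\,\{\tau\geq 3\eps\}\,\cup\,\{2\eps\leq\tau\leq 3\eps,\ \theta\in D_1\cup D_2\}~\subset~S
\end{equation}
will matter, and this can be inserted into any topology.

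\begin{propo}\label{propo:Mc}
Let $(\Sigma,h_0)$ be a connected, oriented and complete Riemannian $(m-1)$-manifold, let $\mathcal{B}\subset\Sigma$ be a relatively compact coordinate ball, and let $c\in\bbR$. There exists a spacetime $M_c=(\bbR\times\Sigma,g)\in\Loc$ with the following properties:
\begin{itemize}
\item[(i)] The level sets of the first coordinate $T$ are spacelike Cauchy surfaces, and the translations $\phi_t$ of $T$ are automorphisms of $M_c$.
\item[(ii)] $g=-dT^2+h_0$ outside $\bbR\times\mathcal{B}$.
\item[(iii)] A neighborhood of $K\subset S$ is embedded into $\mathcal{B}$, and near $\bbR\times K$ the metric $g$ and both orientations are those of the glued space.
\end{itemize}
\end{propo}
\begin{proof}
Since $m\geq 3$, there is a point $q\in S\setminus K$. Identify $S\setminus\{q\}$ with $\mathcal{B}$, preserving orientations. By Lemma \ref{lem:time}, the glued metric takes on $\bbR\times\mathcal{B}$ the form
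\begin{equation}
-n^2\,dT^2+h_{ij}\,(dy^i+Y^i\,dT)\,(dy^j+Y^j\,dT)\quad,
\end{equation}
where the function $n>0$, the vector field $Y$ and the Riemannian metric $h$ do not depend on $T$. Choose a compactly supported smooth function $\kappa:\mathcal{B}\to[0,1]$ that equals $1$ near $K$. We define $g$ by the same formula, with $(n,Y,h)$ replaced by $(\kappa n+1-\kappa,\ \kappa Y,\ \kappa h+(1-\kappa)h_0)$. Causal curves parametrized by $T$ have uniformly bounded speed with respect to the complete metric $h_0$. The inextendible ones are therefore defined for all $T\in\bbR$, which proves that the level sets of $T$ are Cauchy surfaces.
\end{proof}

We fix $(\Sigma,h_0)$ and $\mathcal{B}$ from now on. Subsets of $M_c$ that are described by conditions on $\tau$ are understood as subsets of $\bbR\times K$.

\subsection{Causal structure}
For $t_0\in\bbR$, we define
\begin{equation}
N_\inn(t_0) \,:=\, \{\tau<\eps,\ T>t_0\}\,\subset\, P_\inn\quad,\qquad N_\out(t_0) \,:=\, \{\tau>4\eps,\ T<t_0\}\,\subset\, P_\out\quad.
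\end{equation}

\begin{lem}\label{lem:regions}
\begin{itemize}
\item[(a)] For $0<r\leq 2\eps$, the subsets $\{\tau<r\}$ and $\{\tau\leq r\}$ are past sets of $M_c$, and $\{\tau>5\eps-r\}$ is a future set. The sets $P_\inn$, $P_\out$, $N_\inn(t_0)$ and $N_\out(t_0)$ are regions of both $M_c$ and $\dS$.
\item[(b)] There exists a relatively compact region $U\subseteq P_\inn$ that is contained in $N_\inn(t_0)$, such that $U\to N_\inn(t_0)$ is Cauchy.
\item[(c)] As a region of $\dS$, the set $N_\inn(t_0)$ is causally disjoint from some region, and $\lambda_t$ maps it into itself for $t\geq 0$.
\end{itemize}
Items (b) and (c) also hold for $N_\out(t_0)\subset P_\out$, with $t\leq 0$.
\end{lem}
\begin{proof}
(a) The boundary of each of the first three sets is a level set of $\tau$ in $C$, near which $\tau$ strictly increases along future-directed causal curves. This proves the first claim. The same argument applies inside the future set $\{u>0\}\subset\dS$ and inside the past set $\{v<0\}\subset\dS$. Since $T$ also increases along future-directed causal curves, the four sets in the second claim are causally convex in $M_c$ and in $\dS$. Each of them is the product of an interval and a ball, hence connected.

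(b) Take $U=N_\inn(t_0)\cap\{T<t_0+1\}$. A past-directed timelike curve starting in $N_\inn(t_0)$ cannot leave $\{\tau<\eps\}$, so it can be continued in $N_\inn(t_0)$ until $T$ tends to $t_0$. Lemma \ref{lem:Cauchy} therefore applies.

(c) On $N_\inn(t_0)$ we have $u>e^{t_0}$ and $v=(|x|^2-1)/u<e^{-t_0}\sinh^2\eps$. Both $u$ and $v$ are monotone along causal curves. Hence $N_\inn(t_0)$ is causally disjoint from the non-empty causally convex open set $\{u<e^{t_0},\ v>e^{-t_0}\sinh^2\eps\}$, and we may take one of its components. The statement about $\lambda_t$ is clear.

For $N_\out(t_0)$ one reverses the direction of time, using the isometry $(u,v,x)\mapsto(-v,-u,x)$.
\end{proof}

We now define the two {\em channels}. For $k=1,2$, let $p_k=(\tfrac{9}{2}\eps,0,e_k)\in C$ and set
\begin{equation}
Z_k \,:=\, I^-(p_k)\cap\{\tau>\tfrac{1}{2}\eps\}\quad,\qquad Z_k^\inn \,:=\, Z_k\cap\{\tau<\eps\}\quad,\qquad Z_k^\out \,:=\, Z_k\cap\{\tau>4\eps\}\quad.
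\end{equation}
Here the chronological past is taken in $(C,g_0)$. We equip these sets with the metric $g_0$, so that they do not depend on $c$.

\begin{lem}\label{lem:channels}
For every $c$, the sets $Z_k$, $Z_k^\inn$ and $Z_k^\out$ are relatively compact regions of $M_c$ on which $g=g_0$. The angle $\theta$ stays within distance $4\eps$ of $e_k$ on $Z_k$, and the inclusion $Z_k^\inn\to Z_k$ is Cauchy.
\end{lem}
\begin{proof}
Over the cap $D_k$ we have $d\chi=0$, hence $g=g_c=g_0$. Causal curves of $g_0$ satisfy $|d\theta/d\tau|\leq 1/b\leq 1$ and $|ds/d\tau|\leq 1/a$. Consider a past-directed causal curve starting at $p_k$, either in $M_c$ or in $(C,g_0)$. Until it reaches $\tau=\frac12\eps$, its angle moves by at most $4\eps<1$, so it remains over the interior of $D_k$, and $s$ remains bounded. Afterwards it stays in the past set $\{\tau\leq\frac12\eps\}$. It follows that
\begin{equation}
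Z_k \,=\, I^-_{M_c}(p_k)\setminus\{\tau\leq\tfrac12\eps\}\quad,
\end{equation}
which is open, causally convex and relatively compact. The sets $Z_k^\inn$ and $Z_k^\out$ are causally convex by Lemma \ref{lem:regions} (a). Any two points of $Z_k$ are joined by timelike curves in $Z_k$ to a common point close to $p_k$, and the same holds in $Z_k^\out$. So both sets are connected. Finally, $\tau$ tends to $\frac12\eps$ at the past end of every inextendible timelike curve of $Z_k$, and Lemma \ref{lem:Cauchy} applies to $Z_k^\inn$.
\end{proof}

The ends of the channels embed into de Sitter spacetime by the $c$-independent morphisms
\begin{equation}
j_k^\inn := w_+ \,:\, Z_k^\inn\longrightarrow\dS\quad,\qquad j_k^\out\,:\,Z_k^\out\longrightarrow\dS\ ,\quad (\tau,s,\theta)\longmapsto w_-(5\eps-\tau,s,R\,\theta)\quad.
\end{equation}
The parameter $c$ enters in only one place. By \eqref{eqn:glue}, inside $M_c$ the inclusion $P_\inn\subset\dS$ restricts to $j_1^\inn$ and $j_2^\inn$, while
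\begin{equation}\label{eqn:shift}
P_\out\subset\dS\quad\text{restricts to}\quad j_1^\out~\text{ on }Z_1^\out\qquad\text{and to}\quad \lambda_c\,j_2^\out~\text{ on }Z_2^\out\quad.
\end{equation}


\section{\label{sec:main}Absence of invariant states}

\subsection{Correlations at the two ends}
Let $\AAA$ be a theory and $\omega$ a de Sitter vacuum. By the time-slice axiom and Lemma \ref{lem:channels}, we can propagate observables backwards through the channels by the homomorphisms
\begin{equation}
\beta_k\,:\,\AAA(Z_k^\out)~\longrightarrow~\AAA(Z_k)~\xleftarrow{\ \cong\ }~\AAA(Z_k^\inn)\quad.
\end{equation}
For $A_k\in\AAA(Z_k^\out)$, we define
\begin{subequations}
\begin{align}
F_\inn(A_1,A_2) \,&:=\, \omega\big(\AAA(j_1^\inn)\beta_1A_1\,\cdot\,\AAA(j_2^\inn)\beta_2A_2\big)\quad,\\
F^c_\out(A_1,A_2) \,&:=\, \omega\big(\AAA(j_1^\out)A_1\,\cdot\,\AAA(\lambda_c\,j_2^\out)A_2\big)\quad.
\end{align}
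\end{subequations}
These are the correlations between the channels that $\omega$ prescribes at the expanding and at the contracting end of $M_c$. The first of them does not depend on $c$.

\begin{propo}\label{propo:mismatch}
Suppose that $\omega$ is non-trivial. Then
\begin{itemize}
\item[(a)] $F_\out^c\neq F_\out^{c'}$ for all $c\neq c'$;
\item[(b)] $F_\inn\neq F_\out^c$ for all $c\neq 0$.
\end{itemize}
\end{propo}
\begin{proof}
(a) If $F^c_\out=F^{c'}_\out$, then
\begin{equation}
\big\langle\pi(B_1^\ast)\Omega,\ \big(V(\lambda_c)-V(\lambda_{c'})\big)\,\pi(B_2)\Omega\big\rangle \,=\, 0\quad,
\end{equation}
for all $B_k\in\AAA_{\dS}(j_k^\out(Z_k^\out))$. Using (V2) for both regions gives $V(\lambda_{c-c'})=1$. Taking powers, we conclude from \eqref{eqn:mixing} that $|\Omega\rangle\langle\Omega|=1$. This contradicts the non-triviality of $\omega$.

(b) Let $Q\in SO(m-1)$ be a rotation by the angle $\pi$ that exchanges $e_1$ and $e_2$. Acting on $\theta$, it preserves the metric $g_0$ and both orientations of $C$, and it exchanges the two channels and their ends. Denote the induced isomorphisms between the algebras of the two channels by $\sigma$. For $\{k,l\}=\{1,2\}$, we have
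\begin{equation}
\beta_k\,\sigma=\sigma\,\beta_l\quad,\qquad j_k^\inn\,Q=Q\,j_l^\inn\quad,\qquad j_k^\out\,Q=Q'\,j_l^\out\quad,
\end{equation}
where $Q'=RQR^{-1}\in SO(m-1)$.

The images of $j_1^\inn$ and $j_2^\inn$ are causally disjoint. Indeed, a causal curve between them would remain in the part $\tau<\eps$ of the image of $w_+$, where its angle moves by less than $\eps$. But the angles of the two images are at least $\pi-8\eps$ apart. For the same reason, all boosts of the images of $j_1^\out$ and $j_2^\out$ are causally disjoint. Einstein causality and the $G$-invariance of $\omega$ now yield
\begin{equation}
F_\inn(\sigma A_2,\sigma A_1) \,=\, \omega\big(\AAA(j_2^\inn)\beta_2A_2\cdot\AAA(j_1^\inn)\beta_1A_1\big) \,=\, F_\inn(A_1,A_2)
\end{equation}
and
\begin{align}
F^c_\out(\sigma A_2,\sigma A_1) \,&=\, \omega\big(\AAA(j_2^\out)A_2\cdot\AAA(\lambda_c\,j_1^\out)A_1\big)\nonumber\\
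&=\, \omega\big(\AAA(j_1^\out)A_1\cdot\AAA(\lambda_{-c}\,j_2^\out)A_2\big) \,=\, F^{-c}_\out(A_1,A_2)\quad.
\end{align}
So $F_\inn=F^c_\out$ implies $F^c_\out=F^{-c}_\out$, and hence $c=0$ by (a).
\end{proof}

\subsection{The main theorem}
From now on $\AAA$ is a $C^\ast$-theory. We write $\alpha_t:=\AAA(\phi_t)$ for the time evolution on $\AAA(M_c)$.

\begin{lem}\label{lem:relax}
Let $\psi$ be a state on $\AAA(M_c)$ that is locally normal to $\omega$. Let $N=N_\inn(t_0)$, and denote its embeddings by $f:N\to M_c$ and $j:N\to\dS$. Then
\begin{equation}
\lim_{t\to+\infty}\psi\big(\alpha_t\,\AAA(f)B\big) \,=\, \omega\big(\AAA(j)B\big)\quad,
\end{equation}
for all $B\in\AAA(N)$. The same holds for $N=N_\out(t_0)$ and $t\to-\infty$.
\end{lem}
\begin{proof}
Apply Definition \ref{def:normal} to the two embeddings of $P_\inn$ and to the region $U$ from Lemma \ref{lem:regions} (b). Since $\AAA(U)\to\AAA(N)$ is an isomorphism, we obtain a density matrix $\varrho$ such that $\psi(\AAA(f)B)=\tr(\varrho\,\pi(\AAA(j)B))$ for {\em all} $B\in\AAA(N)$. For $t\geq 0$, the flow restricts to a morphism $\nu_t:N\to N$ with $f\,\nu_t=\phi_t\,f$ and $j\,\nu_t=\lambda_t\,j$. Hence
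\begin{equation}
\psi\big(\alpha_t\,\AAA(f)B\big) \,=\, \psi\big(\AAA(f)\AAA(\nu_t)B\big) \,=\, \tr\big(\varrho\,\pi(\AAA(\lambda_t)\AAA(j)B)\big)\quad.
\end{equation}
The claim follows from Lemma \ref{lem:dSrelax}, which applies by Lemma \ref{lem:regions} (c). The proof for $N_\out(t_0)$ is the same.
\end{proof}

\begin{theo}\label{theo:main}
Let $M_c$ be any of the spacetimes from Proposition \ref{propo:Mc}, with $c\neq 0$. Let $\AAA$ be any $C^\ast$-theory with a non-trivial de Sitter vacuum $\omega$.
\begin{itemize}
\item[(a)] There exist a self-adjoint element $X\in\AAA(M_c)$, localized in the relatively compact set $Z_1^\out\cup Z_2^\out$, and real numbers $x_+\neq x_-$ such that
\begin{equation}
\lim_{t\to\pm\infty}\psi(\alpha_tX) \,=\, x_\pm\quad,
\end{equation}
for every state $\psi$ on $\AAA(M_c)$ that is locally normal to $\omega$.
\item[(b)] Every such state satisfies $\lim_{t\to\infty}\|\psi\circ\alpha_t-\psi\|=2$.
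\end{itemize}
In particular, no state that is locally normal to $\omega$ is invariant under $\alpha_t$, for any $t\neq 0$.
\end{theo}
\begin{proof}
(a) By Proposition \ref{propo:mismatch} (b), there exist $A_k\in\AAA(Z_k^\out)$ with $F_\inn(A_1,A_2)\neq F^c_\out(A_1,A_2)$. Let $X_0\in\AAA(M_c)$ be the product of the images of $A_1$ and $A_2$. As the channels are relatively compact, we can choose $t_0$ and $t_1$ such that $Z_k^\inn\subseteq N_\inn(t_0)$ and $Z_k^\out\subseteq N_\out(t_1)$, for $k=1,2$.

On the one hand, $X_0$ is the image of an element of $\AAA(N_\out(t_1))$. By \eqref{eqn:shift}, the image of this element in $\AAA(\dS)$ is $\AAA(j_1^\out)A_1\cdot\AAA(\lambda_c\,j_2^\out)A_2$. On the other hand, $A_k$ and $\beta_kA_k$ have the same image in $\AAA(Z_k)$, and hence in $\AAA(M_c)$. So $X_0$ is also the image of an element of $\AAA(N_\inn(t_0))$, whose image in $\AAA(\dS)$ is $\AAA(j_1^\inn)\beta_1A_1\cdot\AAA(j_2^\inn)\beta_2A_2$. Lemma \ref{lem:relax} gives
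\begin{equation}\label{eqn:twolimits}
\lim_{t\to+\infty}\psi(\alpha_tX_0) \,=\, F_\inn(A_1,A_2)\quad,\qquad \lim_{t\to-\infty}\psi(\alpha_tX_0) \,=\, F^c_\out(A_1,A_2)\quad.
\end{equation}
We may therefore take for $X$ either the real or the imaginary part of $X_0$.

(b) Set $X_n=\frac1n\sum_{k=1}^n\alpha_kX$, and choose a continuous function $\eta:\bbR\to[-1,1]$ with $\eta(x_\pm)=\pm1$. The element $X$ is the image of a self-adjoint element of $\AAA(N_\inn(t_0))$. Let $B\in\AAA(\dS)$ be the image of the latter, so that $\omega(B)=x_+$. Then $X_n$ comes from an element of $\AAA(N_\inn(t_0))$ whose image in $\AAA(\dS)$ is $B_n=\frac1n\sum_{k=1}^n\AAA(\lambda_k)B$. Continuous functional calculus commutes with $\ast$-homomorphisms, so Lemma \ref{lem:relax} yields
\begin{equation}
\lim_{t\to+\infty}\psi\big(\alpha_t\,\eta(X_n)\big) \,=\, \omega\big(\eta(B_n)\big)\quad.
\end{equation}
By \eqref{eqn:mixing} and the mean ergodic theorem, $\pi(B_n)\Omega\to x_+\,\Omega$ in norm. The spectral measures of $B_n$ in the state $\omega$ thus concentrate at $x_+$, and $\omega(\eta(B_n))\to 1$ as $n\to\infty$. The same argument with $N_\out(t_1+n)$ shows that $\lim_{t\to-\infty}\psi(\alpha_t\,\eta(X_n))$ tends to $-1$ as $n\to\infty$. Since $\|\eta(X_n)\|\leq 1$, we conclude that
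\begin{equation}
\|\psi\circ\alpha_{2t}-\psi\| \,=\, \|\psi\circ\alpha_t-\psi\circ\alpha_{-t}\|~\longrightarrow~2\qquad\text{as }t\to\infty\quad.
\end{equation}
The last assertion follows because invariance under $\alpha_t$ implies invariance under all its powers.
\end{proof}

\begin{cor}\label{cor:nopreferred}
Let $\AAA$ be a $C^\ast$-theory with a non-trivial de Sitter vacuum $\omega$. Then there exists no covariant choice of states that are locally normal to $\omega$. More generally, one cannot assign to each spacetime a non-empty norm-compact set of such states in a way that is compatible with isomorphisms.
\end{cor}
\begin{proof}
The set assigned to $M_c$, for $c\neq 0$, would contain an orbit $\{\psi\circ\alpha_n\}_{n\geq 0}$. By Theorem \ref{theo:main} (b), this sequence has no Cauchy subsequence.
\end{proof}

\begin{rem}
Taking $(\Sigma,h_0)$ to be Euclidean space, we see that the obstruction is already present among stationary perturbations of Minkowski spacetime with spatially compact support. Here stationary means that there is a Killing flow transverse to the Cauchy surfaces. Its generator is not timelike everywhere, as it is spacelike in the channels. We do not know whether there is a similar universal obstruction among solutions of the vacuum Einstein equations, or whether the Minkowski vacuum can take the place of the de Sitter vacuum in Theorem \ref{theo:main}.
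\end{rem}

\begin{rem}\label{rem:m2}
For $m=2$, the sphere $S^{m-2}$ consists of the two points $e_1$ and $e_2$, and we take $M_c$ to be the glued space $\bbR\times S^1$ itself. The rotation $Q$ does not exist, so Proposition \ref{propo:mismatch} (b) is not available. All the other arguments are unchanged. By Proposition \ref{propo:mismatch} (a), the equality $F_\inn=F^c_\out$ holds for at most one $c$. Hence Theorem \ref{theo:main} holds for all $c\in\bbR$ with at most one exception, and Corollary \ref{cor:nopreferred} holds as stated.
\end{rem}


\section{\label{sec:natural}Natural states}
For natural states we need neither local normality nor norms. Unless stated otherwise, $\AAA$ is in this section an arbitrary theory.

\begin{cor}\label{cor:naturaldS}
The de Sitter component of a natural state is never a non-trivial de Sitter vacuum.
\end{cor}
\begin{proof}
Suppose that it is, and let $X_0\in\AAA(M_c)$ be the product of the images of $A_k\in\AAA(Z_k^\out)$. Naturality for the embeddings of $P_\inn$ and $P_\out$ into $M_c$ and $\dS$ gives
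\begin{equation}
F_\inn(A_1,A_2) \,=\, \omega_{M_c}(X_0) \,=\, F^c_\out(A_1,A_2)\quad.
\end{equation}
For $c\neq 0$ this contradicts Proposition \ref{propo:mismatch}, which was proven for arbitrary theories.
\end{proof}

Shifting one channel against another also works on Minkowski spacetime $\bbM=\bbR\times\bbR^{m-1}$, where it gives information about {\em all} natural states. By a {\em double cone} we mean the domain of dependence of an open ball, called its base, in the hyperplane $t=0$. Let $\AAA_\loc\subseteq\AAA(\bbM)$ be the union of the algebras $\AAA_{\bbM}(O)$ of all double cones $O$, and denote the action of a translation $z\in\bbR^m$ by $\alpha_z$. The Minkowski component of a natural state is translation invariant. Hence the translations are implemented by unitaries $V(z)$ in its GNS representation $(\HH,\pi,\Omega)$.

\begin{theo}\label{theo:natural}
Let $\omega$ be the Minkowski component of a natural state. Let $O_1$ and $O_2$ be double cones whose bases $B_1$ and $B_2$ have disjoint closures.
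\begin{itemize}
\item[(a)] For all $A_k\in\AAA_{\bbM}(O_k)$ and all $y\in\bbR^{m-1}$ with $\overline{B_1}\cap(\overline{B_2}+y)=\emptyset$, we have
\begin{equation}
\omega(A_1\,\alpha_yA_2) \,=\, \omega(A_1A_2)\quad.
\end{equation}
\item[(b)] If $\AAA$ is a $C^\ast$-theory, then $\omega$ carries no entanglement between $O_1$ and $O_2$. Explicitly, there exists a probability measure $\mu$ on the states of $\overline{\AAA_\loc}$ such that, for all $A_k\in\AAA_{\bbM}(O_k)$,
\begin{equation}
\omega(A_1A_2) \,=\, \int\xi(A_1)\,\xi(A_2)\;d\mu(\xi)\quad.
\end{equation}
\item[(c)] If $V$ is strongly continuous with joint spectrum in the closed forward light cone, then $\pi(\AAA_\loc)$ acts commutatively on $\pi(\AAA_\loc)\Omega$.
\end{itemize}
\end{theo}
\begin{proof}
(a) The admissible vectors $y$ form the complement of a closed ball in $\bbR^{m-1}$. This set is connected and contains $0$. Move $B_2$ along a path from $0$ to $y$ in it, and extend this motion to a compactly supported isotopy that is constant near $\overline{B_1}$. We obtain $\delta>0$ and a compactly supported, orientation preserving diffeomorphism $\Phi$ of $\bbR^{m-1}$ that is the identity on the $5\delta$-neighborhood of $B_1$ and the translation by $y$ on the $5\delta$-neighborhood of $B_2$. Let $M$ be $\bbR^m$ with the metric
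\begin{equation}
-dt^2+\big(1-\zeta(t)\big)\,\Phi^\ast|dx|^2+\zeta(t)\,|dx|^2\quad,
\end{equation}
where $\zeta:\bbR\to[0,1]$ is smooth and equals $0$ for $t\leq-3\delta$ and $1$ for $t\geq-2\delta$. Causal curves have bounded coordinate speed, so $M\in\Loc$. Over the two $5\delta$-neighborhoods the metric is the Minkowski metric.

Let $p_k$ be the future vertex of $O_k$. The set $W_k=I^-(p_k)\cap\{t>-4\delta\}$ is the same in $\bbM$ and in $M$, and it is a region of both. By Lemma \ref{lem:Cauchy}, the inclusions $O_k\cap\{t>-\delta\}\to O_k$ and $W_k\cap\{t<-3\delta\}\to W_k$ are Cauchy. So $A_k$ comes from an element $A_k^+\in\AAA(O_k\cap\{t>-\delta\})$, and there exists $A_k^-\in\AAA(W_k\cap\{t<-3\delta\})$ with the same image in $\AAA(W_k)$. In particular, $A_k^+$ and $A_k^-$ have the same image $A_k'\in\AAA(M)$ and the same image $A_k\in\AAA(\bbM)$.

The region $\{t>-2\delta\}\subset M$ embeds into $\bbM$ by the identity. Using $A_k^+$, naturality gives $\omega_M(A_1'A_2')=\omega(A_1A_2)$. The region $\{t<-3\delta\}\subset M$ embeds into $\bbM$ by $\mathrm{id}\times\Phi$. Using $A_k^-$, naturality gives $\omega_M(A_1'A_2')=\omega(A_1\,\alpha_yA_2)$.

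(b) We use the standard argument for asymptotically abelian systems \cite{LR}. Fix a spatial vector $y\neq 0$ and let $E$ be the projection onto the $V(y)$-invariant vectors. For $A,B\in\AAA_\loc$ and large $n$, Einstein causality gives
\begin{equation}
E\,\pi(A)\,V(ny)\,\pi(B)\,E \,=\, E\,\pi(B)\,V(-ny)\,\pi(A)\,E\quad.
\end{equation}
Taking Ces\`aro means, we find that the operators $E\pi(A)E$ generate a commutative $C^\ast$-algebra on $E\HH$. Each of its characters defines a state $\xi$ on $\overline{\AAA_\loc}$, by evaluation on $E\pi(A)E$. The vector $\Omega$ defines a probability measure on the characters, and we let $\mu$ be its image. Taking Ces\`aro means in (a), with $y$ replaced by $ny$, we obtain
\begin{equation}
\omega(A_1A_2) \,=\, \big\langle\Omega,\,E\pi(A_1)E\;E\pi(A_2)E\,\Omega\big\rangle \,=\, \int\xi(A_1)\,\xi(A_2)\;d\mu(\xi)\quad.
\end{equation}

(c) Let $A\in\AAA_\loc$ and $F(z)=\omega(A^\ast\,\alpha_zA)$. For $z$ in a small open neighborhood of a large spatial vector, the elements $\alpha_zA$ are localized in a fixed double cone far away from that of $A$. By (a), we have $F(z+y)=F(z)$ for these $z$ and all small spatial vectors $y$. By the spectrum condition, $z\mapsto F(z+y)-F(z)$ is the continuous boundary value of a holomorphic function on a tube over the open light cone. As it vanishes on an open set, it vanishes identically \cite[Theorem 2-17]{SW}.

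Thus $F(y)=F(0)$, which means that $V(y)\pi(A)\Omega=\pi(A)\Omega$. This holds for all small spatial $y$, and hence for all spatial $y$. For $A,B\in\AAA_\loc$, it follows that
\begin{equation}
\pi(\alpha_yA)\,\pi(B)\Omega \,=\, V(y)\,\pi(A)\,V(-y)\,\pi(B)\Omega \,=\, \pi(A)\,\pi(B)\Omega\quad.
\end{equation}
So $A$ and $\alpha_yA$ act in the same way on $\pi(\AAA_\loc)\Omega$. For large $y$, the latter commutes with any given element of $\AAA_\loc$.
\end{proof}

\begin{rem}
Passing to homotopy quantum field theories does not avoid these conclusions. Let $\AAA$ be a $\ast$-algebra in chain complexes over the colored $\ast$-operad $\mathcal{O}_{(\Loc,\perp)}\otimes\mathcal{E}_\infty$ of \cite[Section 7]{BSW}, and suppose that it sends Cauchy morphisms to quasi-isomorphisms. Then its homology $H_0(\AAA)$ is a theory in our sense. Consider a family of unital chain maps $\AAA(M)\to\bbC$ that is natural up to chain homotopy and non-negative on $A^\ast A$ for all $0$-cycles $A$. It induces a natural state on $H_0(\AAA)$, to which Corollary \ref{cor:naturaldS} and Theorem \ref{theo:natural} (a) and (c) apply.
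\end{rem}


\section{\label{sec:examples}Examples}
The first example shows that the hypotheses of Theorem \ref{theo:main} hold in the standard model case, where locally normal states on $M_c$ are plentiful.

\begin{ex}
Let $m=4$ and let $\AAA$ be the Weyl algebra functor of the minimally coupled Klein-Gordon field of positive mass \cite{BFV}. The Bunch-Davies state $\omega$ is a $G$-invariant quasifree Hadamard state \cite{Allen}. Its one-particle representation is irreducible and non-trivial, so \eqref{eqn:mixing} holds on Fock space and (V1) follows. Property (V2) is a case of the results in \cite{BEM}. Quasifree Hadamard states exist on every globally hyperbolic spacetime \cite{FNW,FS}. They are stable under pullback, and by Verch's theorem \cite{Verch} any two of them are quasi-equivalent on relatively compact regions. Hence they are locally normal to $\omega$.

By Theorem \ref{theo:main}, none of them is invariant on $M_c$, for $c\neq 0$, whatever the mass. The same is then true for all Hadamard states on the polynomial field algebra, because the two-point function of an invariant one would define an invariant quasifree Hadamard state.
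\end{ex}

The second example shows that the Reeh-Schlieder property cannot be omitted in Theorem \ref{theo:main}, nor the spectrum condition in Theorem \ref{theo:natural} (c). It is a second quantized collisionless gas.

\begin{ex}
For $M\in\Loc$, let $\mathcal{G}(M)$ be the set of maximal future-directed timelike geodesics of unit speed, up to shifts of the parameter. This is the space of characteristics of the future mass shell in $T^\ast M$. Each such geodesic meets a smooth spacelike Cauchy surface $\Sigma$ exactly once, so $\mathcal{G}(M)$ is a symplectic manifold isomorphic to $T^\ast\Sigma$.

Let $f:M\to N$ be a morphism. By causal convexity, a maximal geodesic of $N$ meets $f(M)$ in at most one segment. Thus $f$ induces an open symplectic embedding $\mathcal{G}(M)\to\mathcal{G}(N)$, and extension by zero defines an isometry
\begin{equation}
H(M) \,:=\, L^2(\mathcal{G}(M))~\longrightarrow~H(N)\quad.
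\end{equation}
This isometry is unitary if $f$ is Cauchy. Causally disjoint morphisms give orthogonal subspaces, since no timelike geodesic meets both images.

Let $\AAA(M)$ be the Weyl $C^\ast$-algebra of $H(M)$, with relations $W(h)W(h')=e^{-i\,\mathrm{Im}\langle h,h'\rangle}\,W(h+h')$. By the above, $\AAA$ is a $C^\ast$-theory. The Fock states
\begin{equation}
\omega_M\big(W(h)\big) \,=\, e^{-\|h\|^2/2}
\end{equation}
form a natural state. All of them are pure, with infinite-dimensional GNS representation. In agreement with Theorem \ref{theo:natural}, they are product states on causally disjoint regions.

The group $G$ acts transitively on $\mathcal{G}(\dS)\cong T^\ast S^{m-1}$, which has infinite volume. So $H(\dS)$ contains no non-zero invariant vector. By the Howe-Moore theorem the boosts tend weakly to $0$ on $H(\dS)$, and hence $\omega_{\dS}$ satisfies (V1). By naturality, $\omega_{M_c}$ is invariant and satisfies the condition in Definition \ref{def:normal}. Of all the hypotheses of Theorem \ref{theo:main}, only (V2) fails.
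\end{ex}


\end{document}
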